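\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PL}{\mathcal{P}_L}
\newcommand{\PH}{\mathcal{P}_H}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Em}{E_{\mathrm{main}}}
\newcommand{\EL}{E_{\mathrm{LHY}}}

\title{A short proof of the Lee-Huang-Yang type expansion\\ for a dilute mixture of Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

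\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Olivieri's second order expansion for the ground state energy density of a dilute, miscible mixture of two Bose gases in three dimensions. The lower bound comes from one inequality in a Neumann box, obtained by completing three squares in first quantization. Below the healing length this inequality gives condensation, and above it, the Lee-Huang-Yang term. It requires neither soft nor monotone potentials. The matching upper bound for soft potentials is a direct computation with a quasi-free state.
\end{abstract}

\section{Introduction}

When two species of bosons share a container, the repulsion within each species competes with the repulsion between them. At low density, the first two orders of the energy are expected to depend on these forces only through three scattering lengths.

We consider $N_A$ bosons of species $A$ and $N_B$ bosons of species $B$ in a cube $\Lambda_L$ of side $L$. Their Hamiltonian is
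\begin{align}
H_{N_A,N_B}={}&\sum_{j=1}^{N_A}-\Delta_{x_j}+\sum_{j=1}^{N_B}-\Delta_{y_j}+\sum_{i<j}v_A(x_i-x_j)\nonumber\\
&+\sum_{i<j}v_B(y_i-y_j)+\sum_{i,j}v_{AB}(x_i-y_j)\label{eq:H}
\end{align}
on $L^2_s(\Lambda_L^{N_A})\otimes L^2_s(\Lambda_L^{N_B})$. If $E_{N_A,N_B}$ is its ground state energy, the energy density is
\[
e_{3D}(\rho_A,\rho_B):=\lim L^{-3}E_{N_A,N_B},\qquad L\to\infty,\quad L^{-3}(N_A,N_B)\to(\rho_A,\rho_B).
\]
As in \cite{O}, we use the standard facts that this limit exists, does not depend on the sequence, and is the same for Neumann and periodic boundary conditions; see \cite{Ru,Ro}. The prediction of the physics literature \cite{La,Pe} is
\begin{align}
e_{3D}\simeq{}&4\pi\big(\rho_A^2a_A+2\rho_A\rho_Ba_{AB}+\rho_B^2a_B\big)\nonumber\\
&+4\pi\frac{16\sqrt2}{15\sqrt\pi}\sum_\pm\Big(\rho_Aa_A+\rho_Ba_B\pm\sqrt{(\rho_Aa_A-\rho_Ba_B)^2+4\rho_A\rho_Ba_{AB}^2}\Big)^{5/2},\label{eq:formula}
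\end{align}
where $a_A,a_B,a_{AB}$ are the scattering lengths.

For one species, \eqref{eq:formula} is the Lee-Huang-Yang (LHY) formula \cite{LHY}. Its leading term was established in \cite{Dy,LY}. Second order upper bounds were obtained in \cite{ESY} for soft potentials, in \cite{YY,BCS} without softness, and recently for hard spheres and general potentials in \cite{BBCOS1,BBCOS2}; see also \cite{BOS}. The lower bound is due to Fournais and Solovej \cite{FS,FS2}, and proofs in Neumann boxes were given in \cite{HHNST,FJGMOT}.

Trapped mixtures were studied in \cite{MNO}. In the thermodynamic limit, Olivieri \cite{O} obtained \eqref{eq:formula} for soft potentials, and the order of the second term for integrable ones. The lower bound there combines an a priori estimate based on Dyson's lemma and Temple's inequality, localization of large matrices, symmetrization of the potentials, $c$-number substitution and a separate analysis of the cubic terms.

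We prove the same theorem without these tools. When particle $i$ is close to particle $j$, we compare the wave function with $\varphi(x_i-x_j)\Phi_{ij}$. Here $\varphi$ is the scattering solution and $\Phi_{ij}$ is an explicit amplitude \emph{that does not depend on $x_i$}. With this choice the high momenta of particle $i$ can be minimized over exactly, and the boundary of the box is handled by a cutoff in $x_j$ alone. The species enter only through the matrix of the scattering lengths of all pairs. This has two further consequences.
\begin{itemize}
\item The lower bound holds with the correct LHY constant without any softness assumption, a question left open in \cite{O}.
\item The potentials do not have to be non-increasing.
\end{itemize}

Several ingredients come from earlier work. Completing a square in the potential energy is the idea of \cite{BFS,FS}. Our square is closest to that of \cite{NNRT}, where only the condensate is kept in the amplitude. Keeping low momenta as well, and completing a second square with the kinetic energy, appears in \cite{Br,BBCO}. Our third square is a matrix variant of the Bogoliubov inequality in \cite[Theorem 6.3]{LS}. Condensation was propagated from small to large boxes in \cite{Fo,CLN,Ju}, and we borrow from Junge \cite{Ju} the use of overlapping partitions. Commutator bounds on moments of the number of excitations are used in \cite{BBCS,BBCO}. The cell method is that of \cite{LY}, and the trial state is that of \cite{ESY,O}. We prove everything that we need from these sources.

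The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:upper} contains the upper bound.
\item Section \ref{sec:lower} states the main inequality and the condensation estimate, and deduces the lower bound.
\item Section \ref{sec:squares} proves the main inequality, and Section \ref{sec:bec} derives the condensation estimate from it.
\item Appendices \ref{app:int} and \ref{app:loc} treat the Bogoliubov integral and the cell method.
\end{itemize}

\subsection{Assumptions and notation}

Let $0\le v\in L^1(\mathbb R^3)$ be radial and supported in $\{|x|\le R\}$. Its scattering solution $\varphi$ solves $-\Delta\varphi+\frac12v\varphi=0$ and equals $1-a/|x|$ for $|x|\ge R$, where $a\le R$ is the scattering length. It is radial, non-decreasing and takes values in $[0,1]$; see \cite[Appendix C]{LSSY}. We set $\omega:=1-\varphi$ and $g:=v\varphi$. Then, with $\widehat g(k)=\int g(x)e^{-ikx}\dd x$,
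\begin{equation}\label{eq:scat}
\omega=\frac1{8\pi|x|}*g,\qquad |\widehat g(k)|\le\widehat g(0)=8\pi a,\qquad |\widehat g(k)-8\pi a|\le4\pi aR^2k^2 .
\end{equation}
Greek indices range over $\{A,B\}$, with $v_{AA}=v_A$, $v_{BB}=v_B$, $v_{BA}=v_{AB}$, and likewise for the other quantities. We write $\rho:=\rho_A+\rho_B$, and $\bar a$ and $\underline a$ for the largest and the smallest scattering length.

\begin{assumption}\label{ass}
The potentials $v_A,v_B,v_{AB}$ are non-negative, radial, integrable and supported in $\{|x|\le R\}$. They satisfy the miscibility condition $a_{AB}^2\le a_Aa_B$. Moreover, for some constants $C_a,C_1,C_R>0$ and $\eta\ge0$,
\[
\bar a\le C_a\underline a,\qquad \|v_{\alpha\beta}\|_1\le C_1\bar a,\qquad R\le C_R(\rho\bar a^3)^{-\eta}\bar a .
\]
\end{assumption}

These are the assumptions of \cite{O}, except that monotonicity is omitted. Softness is measured by
\[
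\delta_{\alpha\beta}:=\widehat v_{\alpha\beta}(0)-\widehat g_{\alpha\beta}(0)=\int v_{\alpha\beta}\,\omega_{\alpha\beta},\qquad\delta:=\max_{\alpha,\beta}\delta_{\alpha\beta}.
\]
Miscibility says that the matrix $\sA:=(a_{\alpha\beta})$ is positive semidefinite. For $r=(r_A,r_B)\in[0,\infty)^2$ let $|r|:=r_A+r_B$, $D_r:=\operatorname{diag}(r_A,r_B)$, and
\begin{equation}\label{eq:EE}
\Em(r):=4\pi\,r\cdot\sA r,\qquad \EL(r):=\frac{2\sqrt2}{15\pi^2}\Tr\big(8\pi D_r^{1/2}\sA D_r^{1/2}\big)^{5/2}.
\end{equation}
When no argument is shown, $r=(\rho_A,\rho_B)$, and then $\Em+\EL$ is the right side of \eqref{eq:formula}. To compare with \cite{O}, put
\[
G:=\rho_A^2a_A^2+2\rho_A\rho_Ba_{AB}^2+\rho_B^2a_B^2,\qquad \xi:=2\rho_A\rho_B(a_Aa_B-a_{AB}^2)/G .
\]
The eigenvalues of $D_r^{1/2}\sA D_r^{1/2}$ satisfy $\lambda_+^2+\lambda_-^2=G$ and $2\lambda_+\lambda_-=\xi G$. Hence $\lambda_\pm=\frac12G^{1/2}(\sqrt{1+\xi}\pm\sqrt{1-\xi})$, and $\EL$ is the quantity of the same name in \cite{O}.

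The matrix $\sA^{1/2}D_r\sA^{1/2}$ has the same eigenvalues, and it is linear and monotone in $r$. Therefore $\EL$ is convex, continuously differentiable and non-decreasing in each variable.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold with $\eta\le\frac1{300}$. There is a constant $C$, depending only on $C_a,C_1,C_R$, such that for $\rho\bar a^3\le C^{-1}$,
\[
-C(\rho\bar a^3)^{\frac1{300}}\le\frac{e_{3D}(\rho_A,\rho_B)-\Em-\EL}{(\rho\bar a)^{5/2}}\le C\Big(\frac\delta{\bar a}+(\rho\bar a^3)^{\frac1{300}}\Big).
\]
\end{theorem}

The two inequalities are proven in Sections \ref{sec:upper} and \ref{sec:lower}. They imply the main theorem of \cite{O}, which is part (ii) below.

\begin{corollary}\label{cor:main}
Let Assumption \ref{ass} hold, and fix $C_\delta,\nu>0$. Suppose that one of the following is true:
\begin{itemize}
\item[(i)] $\eta\le\frac1{300}$ and $\delta\le C_\delta\bar a(\rho\bar a^3)^\eta$;
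\item[(ii)] $\delta_A,\delta_B\le C_\delta\bar a(\rho\bar a^3)^\eta$ and $\delta_{AB}\le C_\delta\bar a(\rho\bar a^3)^{\sigma_\eta}$, where $\sigma_0=0$ and $\sigma_\eta=4\eta+\nu$ for $\eta>0$.
\end{itemize}
Then there is a constant $C$ such that, for $\rho\bar a^3\le C^{-1}$,
\[
|e_{3D}(\rho_A,\rho_B)-\Em-\EL|\le C(\rho\bar a)^{5/2}(\rho\bar a^3)^\eta .
\]
\end{corollary}

\begin{proof}
Case (i) is immediate, and it contains case (ii) for $\eta\le\frac1{300}$. For larger $\eta$, observe that $\omega_{AB}\ge a_{AB}/R$ on the support of $v_{AB}$. Hence
\begin{equation}\label{eq:deltalow}
\delta_{AB}\ge\frac{8\pi a_{AB}^2}R\ge\frac{8\pi}{C_a^2C_R}\,\bar a(\rho\bar a^3)^\eta ,
\end{equation}
so that (ii) cannot occur when $\rho\bar a^3$ is small.
\end{proof}

\begin{remark}[The softness condition]
For $\eta=0$, condition (i) always holds with $C_\delta=C_1$. Inequality \eqref{eq:deltalow} shows that (ii) is too restrictive at small density for \emph{every} $\eta>0$. For soft potentials the relevant statement is therefore (i). It applies, for example, to miscible potentials $\lambda R^{-3}w_{\alpha\beta}(x/R)$ with fixed bounded profiles and $R=\lambda(\rho\lambda^3)^{-\eta}$, for which $\delta\le C\bar a^2/R$. The range of $\eta$ in (i) includes the range $\eta\le\frac1{2000}$ treated in the lower bound of \cite{O}. We do not remove the term $\delta/\bar a$ from the upper bound.
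\end{remark}

\begin{remark}[One species]
For equal potentials and $\rho_B=0$, the lower bound is the LHY lower bound for integrable potentials, first proven in \cite{FS}.
\end{remark}

By scaling we assume from now on that $\bar a=1$, unless stated otherwise. Thus $1\le R\le C_R\rho^{-1/300}$ and $\rho$ is small. The letter $C$ denotes constants depending only on $C_a,C_1,C_R$. Both bounds lead to the function
\begin{equation}\label{eq:h}
h(t,\lambda):=\frac12\Big(\sqrt{t^2+2t\lambda}-t-\lambda\Big)+\frac{\lambda^2}{4t},\qquad t>0,\quad\lambda\ge-\frac t4,
\end{equation}
which we also apply to symmetric matrices $\lambda$.

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For small $\rho$ we have $e_{3D}(\rho_A,\rho_B)\le\Em+\EL+C(\delta\rho^{5/2}+R\rho^3)$.
\end{theorem}

Since $R\rho^{1/2}\le C\rho^{1/300}$, this gives the upper bound of Theorem \ref{thm:main}.

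\begin{proof}
\emph{The parameters.} For condensate densities $r\in[0,\rho_A]\times[0,\rho_B]$, define the $2\times2$ matrix
\[
\cB(p)_{\alpha\beta}:=s_{\alpha\beta}\,\widehat g_{\alpha\beta}(p),\qquad s_{\alpha\beta}:=\sqrt{r_\alpha r_\beta}.
\]
By \eqref{eq:scat}, $\cB(0)\ge0$ and
\begin{equation}\label{eq:Bp}
\|\cB(p)\|\le C\rho,\qquad\|\cB(p)-\cB(0)\|\le C\rho\min\{1,R^2p^2\}.
\end{equation}
In particular $\cB(p)\ge-p^2/4$, and for $p\ne0$ we can set
\[
S:=\big(1+2\cB(p)/p^2\big)^{-1/2},\qquad\widehat\gamma(p):=\tfrac14(S+S^{-1}-2),\qquad\widehat\sigma(p):=\tfrac14(S-S^{-1}).
\]
The identity $p^2+2\cB=p^2S^{-2}$ gives
\begin{equation}\label{eq:bogid}
p^2\widehat\gamma+\cB(\widehat\gamma+\widehat\sigma)+\frac{\cB^2}{4p^2}=h(p^2,\cB).
\end{equation}
Let $\gamma,\sigma$ be the inverse Fourier transforms, and put $\sigma'_{\alpha\beta}:=\sigma_{\alpha\beta}+s_{\alpha\beta}\omega_{\alpha\beta}$. Both $\widehat\gamma$ and $\widehat{\sigma'}=\widehat\sigma+\cB/(2p^2)$ are functions of $t=\cB/p^2\ge-\frac14$ of size at most $C\min\{|t|,t^2\}$. Integration over $p$ yields
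\begin{equation}\label{eq:small}
\|\gamma_{\alpha\beta}\|_\infty+\|\sigma'_{\alpha\beta}\|_\infty\le C\rho^{3/2}.
\end{equation}

We choose $r$ to be a fixed point of the continuous map $r\mapsto(\max\{\rho_\alpha-\gamma_{\alpha\alpha}(0),0\})_\alpha$, which exists by Brouwer's theorem. If $r_\alpha=0$, then row $\alpha$ of $\cB$ vanishes and $\gamma_{\alpha\alpha}=0$. In every case, therefore, $r_\alpha+\gamma_{\alpha\alpha}(0)=\rho_\alpha$.

\emph{The trial state.} Impose periodic boundary conditions, and let $\mathcal H$ be the extension of \eqref{eq:H} to the two-species Fock space. Let $c_p=(c_{A,p},c_{B,p})$ be the annihilation operators of momentum $p\in\frac{2\pi}L\mathbb Z^3$, and $\Omega$ the vacuum. With $T_p:=\frac12\log S$, take
\[
\Psi_L:=\exp\Big(\sum_\alpha\sqrt{r_\alpha L^3}\,(c_{\alpha,0}^*-c_{\alpha,0})\Big)\exp\Big(\frac12\sum_{p\ne0}\big(c_p^*\cdot T_pc_{-p}^*-c_p\cdot T_pc_{-p}\big)\Big)\Omega .
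\]
For $p\neq0$ this quasi-free state has
\[
\langle c^*_{\alpha,p}c_{\beta,p}\rangle=(\sinh^2T_p)_{\alpha\beta}=\widehat\gamma_{\alpha\beta}(p),\qquad\langle c_{\alpha,p}c_{\beta,-p}\rangle=(\sinh T_p\cosh T_p)_{\alpha\beta}=\widehat\sigma_{\alpha\beta}(p).
\]
By Wick's rule,
\begin{equation}\label{eq:wick}
\lim_{L\to\infty}\frac{\langle\mathcal H\rangle}{L^3}=\int\Tr\big(p^2\widehat\gamma\big)\frac{\dd p}{(2\pi)^3}+\frac12\sum_{\alpha,\beta}\int v_{\alpha\beta}\Big(\rho_\alpha\rho_\beta+2s_{\alpha\beta}(\gamma_{\alpha\beta}+\sigma_{\alpha\beta})+\gamma_{\alpha\beta}^2+\sigma_{\alpha\beta}^2\Big)\dd x .
\end{equation}
To justify the limit, note that $\widehat\gamma$, $\widehat{\sigma'}$ and $p^2\widehat\gamma-\cB^2/(4p^2)$ are continuous for $p\neq0$ and are $O(\min\{p^{-2},|p|^{-4}\})$. Their Riemann sums therefore converge. The remaining sums, those of $e^{ipx}\widehat g/(2p^2)$ and $\widehat g^2/(2p^2)$, equal $\omega_L(x)$ and $\int g\,\omega_L$. Here $\omega_L$ is $g/2$ convolved with the mean-zero periodic Green function, and $\omega_L\to\omega$ locally uniformly.

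The mean densities of $\Psi_L$ tend to $\rho_A,\rho_B$. By Wick's rule the variances of the particle numbers are $O(L^3)$, since $\widehat\gamma,\widehat\sigma=O(\min\{|p|^{-1},p^{-2}\})$. The operator $\mathcal H$ is non-negative and conserves the particle numbers. So, by Chebyshev's inequality, there is a sector with $(N_A,N_B)$ within $L^2$ of the mean and $E_{N_A,N_B}\le(1+o(1))\langle\mathcal H\rangle$. Hence \eqref{eq:wick} is an upper bound for $e_{3D}$.

\emph{The energy.} Fix $\alpha,\beta$ and drop the indices. The bracket in \eqref{eq:wick} equals
\[
s^2\varphi^2+2s\varphi\sigma'+X+\gamma^2+\sigma'^2,\qquad X:=\rho_\alpha\rho_\beta-s^2+2s\gamma .
\]
By \eqref{eq:small} we have $|X|\le C\rho^{5/2}$. We use $v\varphi=g$ in the first two terms and $\|v-g\|_1\le\delta$ in the third. Up to an error $C(\delta\rho^{5/2}+\rho^3)$, the integral against $v$ is then
\[
\int g\big(s^2\varphi+2s\sigma'+X\big)=8\pi a\rho_\alpha\rho_\beta+\int g\big(s^2\omega+2s(\gamma+\sigma)\big).
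\]
Parseval's identity and \eqref{eq:bogid} now give
\[
e_{3D}\le\Em+\int\Tr h\big(p^2,\cB(p)\big)\frac{\dd p}{(2\pi)^3}+C(\delta\rho^{5/2}+\rho^3).
\]
The eigenvalues of $\cB(p)$ and $\cB(0)$ differ by at most $\|\cB(p)-\cB(0)\|$. By \eqref{eq:Bp} and Lemma \ref{lem:int}(i), replacing $\cB(p)$ with $\cB(0)$ costs at most
\[
C\rho^3\int|p|^{-4}\min\{1,R^2p^2\}\,\dd p\le CR\rho^3 .
\]
By Lemma \ref{lem:int}(ii), the remaining integral is $\EL(r)\le\EL(\rho_A,\rho_B)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

For $n=(n_A,n_B)\in\mathbb N_0^2$, let $H_n(s)$ be the Hamiltonian \eqref{eq:H} in $[0,s]^3$ with Neumann boundary conditions. We let it act on all of $L^2([0,s]^{3|n|})$, which can only lower its ground state energy. We call the positions $x_1,\dots,x_{|n|}$, and write $v_{ij},a_{ij},g_{ij},\omega_{ij}$ for the quantities attached to the species of particles $i$ and $j$. Let $P_i$ be the projection onto functions constant in $x_i$, and set
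\[
Q_i:=1-P_i,\qquad n_+:=\sum_iQ_i .
\]
All these operators are real, so it suffices to consider real wave functions.

Let $F:=\Em+\EL$, and let $C_L$ be the constant of Lemma \ref{lem:loc}. We measure all scales with one large parameter:
\begin{equation}\label{eq:par}
K:=\rho^{-1/150},\qquad\ell:=K\rho^{-1/2}=K^{76},\qquad N:=C_L\rho\ell^3=C_LK^{78}.
\end{equation}
Note that $R\le C_RK^{1/2}$.

\begin{theorem}\label{thm:box}
For small $\rho$ and all $|n|\le N$,
\[
H_n(\ell)\ge\ell^3F(n/\ell^3)-CK^{9/2}\ell^{-2}.
\]
\end{theorem}

The error here is $C\ell^3\rho^{5/2+1/300}$. We apply Lemma \ref{lem:loc} with $s=\ell$, $\varrho=\rho$ and $t=0$ to $\lfloor\rho_\alpha(m\ell)^3\rfloor$ particles of species $\alpha$, and let $m\to\infty$. This gives the lower bound of Theorem \ref{thm:main}.

Theorem \ref{thm:box} follows from two propositions. The first is stated in the unit cube, so the normalization $\bar a=1$ and the choices \eqref{eq:par} are not in force in it. The Neumann eigenfunctions of $[0,1]^3$ are the normalized products of cosines $u_k$, $k\in\pi\mathbb N_0^3$. They satisfy $u_0=1$ and $|u_k|\le\sqrt8$. For $M\ge1$ we split the non-zero momenta into
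\[
\PL:=\{k:0<|k|\le M\},\qquad\PH:=\{k:|k|>M\},
\]
so that $|\PL|\le M^3$. Let $Q_i^H$ project particle $i$ onto the modes in $\PH$, and put $n_+^H:=\sum_iQ_i^H$. Finally, consider the $|n|\times|n|$ matrix
\[
\cB:=(8\pi a_{ij})_{i,j},
\]
diagonal included. It equals $8\pi J\sA J^T$, where $J_{i\alpha}$ is $1$ if particle $i$ has species $\alpha$ and $0$ otherwise. Since $J^TJ=D_n$, it is positive semidefinite and has the same non-zero eigenvalues as $8\pi D_n^{1/2}\sA D_n^{1/2}$.

\begin{proposition}[Main inequality]\label{prop:main}
There are universal constants $C_0\geq1$ and $C$ with the following property. Let the potentials be non-negative, radial, integrable, miscible and supported in $\{|x|\le R\}$, where $R\le\frac14$. Assume that
\[
|n|\le N,\qquad\kappa:=N\bar a,\qquad M\ge\max\{1,C_0\kappa\},\qquad RM^4\le1 .
\]
For a real normalized $\Psi$ in the form domain of $H_n(1)$, let $\cN_1:=\langle n_+\rangle$ and $\cN_2:=\sum_{i\ne j}\|Q_iQ_j\Psi\|^2$. Then
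\[
\langle H_n(1)\rangle\ge4\pi\,n\cdot\sA n+\sum_{k\in\PL}\Tr h(k^2,\cB)+\langle n_+^H\rangle-C\cE,
\]
where
\begin{equation}\label{eq:err}
\cE:=\kappa(1+NR)+\kappa^2|\log R|\Big(1+M^4\sqrt{\frac{\cN_1}N}\Big)+\frac\kappa M\cN_1+\kappa M^3\sqrt{\frac{\cN_1\cN_2}N}.
\end{equation}
\end{proposition}

\begin{proposition}[Condensation]\label{prop:bec}
With the parameters \eqref{eq:par}, let $\rho$ be small and $|n|\le N$. If the ground state energy of $H_n(\ell)$ is at most $\ell^3F(n/\ell^3)$, then a real normalized ground state satisfies
\[
\langle n_+\rangle\le CK^7,\qquad\langle n_+^2\rangle\le CK^{44}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:box}]
The operator $H_n(\ell)$ has compact resolvent, hence a real ground state. We may assume that its energy is at most $\ell^3F(n/\ell^3)$. Proposition \ref{prop:bec} then gives $\cN_1\le CK^7$ and $\cN_2\le\langle n_+^2\rangle\le CK^{44}$.

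Rescaling to the unit cube multiplies energies by $\ell^2$ and divides the scattering lengths and the range by $\ell$. Thus $\kappa=C_LK^2$, and the new range lies between $K^{-76}$ and $C_RK^{1/2-76}$. Proposition \ref{prop:main} applies with $M=K^5$. The four terms in \eqref{eq:err} are at most constant multiples of
\[
K^{9/2},\qquad K^4\log K,\qquad K^4,\qquad K^{7/2}.
\]
The first term of the main inequality is $\ell^5\Em(n/\ell^3)$. The matrix $\cB$ has at most two non-zero eigenvalues, each at most $8\pi\kappa$. So Lemma \ref{lem:int}(iii) bounds the sum over $\PL$ from below by $\ell^5\EL(n/\ell^3)-CK^4$.
\end{proof}

\section{Renormalization by completing squares}\label{sec:squares}

In this section we prove Proposition \ref{prop:main}. All constants are universal. We will use that $\bar a\le R$ and $\kappa\le M$, and that
\[
\cN_1\le N,\qquad\cN_2\le N\cN_1,\qquad\sum_{k\in\PL}k^{-2}\le CM,\qquad\sum_{k\in\PH}|k|^{-4}\le C/M .
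\]
Norms and scalar products are those of $L^2$. Since the cube has volume one, they do not change if we add a variable on which the functions do not depend.

For an ordered pair $i\ne j$, define the partial Fourier coefficients
\[
\Psi^i_k:=\int u_k(x_i)\Psi\,\dd x_i,\qquad\Psi_{kq}:=\iint u_k(x_i)u_q(x_j)\Psi\,\dd x_i\dd x_j .
\]
The pair is suppressed in the second notation. The amplitude announced in the introduction is
\begin{equation}\label{eq:Phi}
\Phi_{ij}:=\sum_{|p|\le M}\Phi^p_{ij}\,u_p(x_j),\qquad\Phi_{ij}^0:=\Psi_{00},\qquad\Phi_{ij}^p:=\Psi_{p0}+\Psi_{0p}\quad(p\in\PL).
\end{equation}
In words, we keep the part of $\Psi$ in which one particle of the pair is in the condensate and the other has momentum at most $M$, and then set $x_i=x_j$.

Let $\epsilon_{ij}:=\|Q_i\Psi\|+\|Q_j\Psi\|\le2$, and let $\Phi_{ij}(y)$ denote $\Phi_{ij}$ at $x_j=y$. Bessel's and the Cauchy-Schwarz inequality give
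\begin{equation}\label{eq:Phibd}
\|\Phi_{ij}-\Phi^0_{ij}\|\le\epsilon_{ij},\qquad\sum_{p\in\PL}\|\Phi_{ij}^p\|\le M^{3/2}\epsilon_{ij},\qquad\big|\|\Phi_{ij}(y)\|-1\big|\le CM^{3/2}\epsilon_{ij},
\end{equation}
where the last bound also uses $1-\epsilon_{ij}\le\|\Psi_{00}\|\le1$. Moreover,
\begin{equation}\label{eq:eps}
\sum_{i\ne j}\epsilon_{ij}^2\le4N\cN_1 .
\end{equation}

Write $\dist(y)$ for the distance from $y$ to the boundary of the cube, and let $\theta$ be the indicator function of $\{\dist(y)>R\}$. Then
\begin{equation}\label{eq:theta}
\int(1-\theta)\le6R,\qquad\int\frac{\theta(y)}{\dist(y)}\,\dd y\le C|\log R| .
\end{equation}

\begin{lemma}\label{lem:green}
Let $g=g_{ij}$, $\omega=\omega_{ij}$ and $\theta(y)=1$. Then
\begin{equation}\label{eq:green}
\sum_k\frac{\widehat g(k)^2u_k(y)^2}{4(k^2+1)}\le\frac12\int g\omega+\frac{C\bar a^2}{\dist(y)},
\end{equation}
and, for $\psi\in H^1([0,1]^3)$,
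\begin{equation}\label{eq:pair}
\int g(x-y)\psi(x)\,\dd x=\sum_k\widehat g(k)u_k(y)\langle u_k,\psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The function $g_y:=g(\cdot-y)$ is supported in the cube. Since $g$ is radial, its Neumann coefficients are $\widehat g(k)u_k(y)$. The sum in \eqref{eq:green} is therefore $\frac14\langle g_y,(1-\Delta)^{-1}g_y\rangle$. By the method of images, this equals
\[
\frac14\sum_{y'}\langle g_y,Y*g_{y'}\rangle,\qquad Y(x):=\frac{e^{-|x|}}{4\pi|x|},
\]
where $y'$ runs over the mirror images of $y$, one in each cube of the unit lattice.

By \eqref{eq:scat}, the term $y'=y$ is at most $\frac12\int g\omega$. The other images satisfy $|y-y'|\ge2\dist(y)>2R$. By Newton's theorem each contributes at most $C\bar a^2e^{-|y-y'|}/|y-y'|$, and summing proves \eqref{eq:green}.

In particular, the non-negative function $g_y$ defines a continuous functional on $H^1$. So \eqref{eq:pair} extends from finite sums of the $u_k$ to all of $H^1$.
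\end{proof}

\subsection{The potential energy}

For $k\in\PL$, let $b_i^k:=|u_0\rangle\langle u_k|$ act on particle $i$, and put $s_i^k:=b_i^k+(b_i^k)^*$. We also set
\begin{align*}
f_{ij}^k&:=\widehat g_{ij}(k)\,\theta(x_j)u_k(x_j)\,\Phi_{ij},\\
\mathcal Z&:=\frac12\sum_{i\ne j}\Big(\int g_{ij}\omega_{ij}\Big)\|\theta(x_j)\Phi_{ij}\|^2+\sum_{i\ne j}\sum_{k\in\PH}\langle\Psi_k^i,f_{ij}^k\rangle .
\end{align*}

\begin{lemma}\label{lem:pot}
There is a universal constant $C_*\ge1$ such that
\[
\frac12\sum_{i\ne j}\langle v_{ij}\rangle\ge4\pi\,n\cdot\sA n+\frac12\sum_{k\in\PL}\sum_{i\ne j}\cB_{ij}\langle s_i^ks_j^k\rangle+\mathcal Z-C_*\kappa\langle n_+^H\rangle-C\cE .
\]
\end{lemma}

\begin{proof}
Fix the pair and drop its indices. The first square is
\[
v(x_i-x_j)\big(\Psi-\theta(x_j)\varphi(x_i-x_j)\Phi\big)^2\ge0 .
\]
Since $\Phi$ does not depend on $x_i$, we can integrate in $x_i$ by means of \eqref{eq:pair} and $\int g\varphi=8\pi a-\int g\omega$. This gives
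\[
\frac12\langle v\rangle\ge\sum_k\langle\Psi^i_k,f^k\rangle-4\pi a\|\theta\Phi\|^2+\frac12\Big(\int g\omega\Big)\|\theta\Phi\|^2 .
\]
The last term and the terms with $k\in\PH$ form the contribution of the pair to $\mathcal Z$. For $|k|\le M$ we replace $\widehat g(k)$ with $8\pi a$. By \eqref{eq:scat} this costs at most $C\bar aR^2M^{7/2}\le C\bar aR$. What remains is $4\pi aI$, where
\[
I:=\int\theta(x_j)\big(2X\Phi-\Phi^2\big),\qquad X:=\sum_{|k|\le M}u_k(x_j)\Psi_k^i .
\]

Expanding in $x_j$, we find $X=\Phi+X_1+X_2$ with
\[
X_1:=\sum_{q\in\PH}\Psi_{0q}u_q(x_j),\qquad X_2:=\sum_{k\in\PL}u_k(x_j)\,Q_j\Psi_k^i .
\]
Here $X_1$ is orthogonal to $\Phi$, and
\[
\|X_1\|\le\|Q_j^H\Psi\|,\qquad\|X_2\|\le CM^{3/2}\|Q_iQ_j\Psi\|,\qquad\langle X_2,\Phi^0\rangle=\sum_{k\in\PL}\langle\Psi_{kk},\Psi_{00}\rangle .
\]
Since $2X\Phi-\Phi^2\le X^2$ pointwise,
\begin{equation}\label{eq:I}
I\ge\|\Phi\|^2+2\langle X_2,\Phi^0\rangle-2\epsilon\|X_2\|-\|(1-\theta)X\|^2 .
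\end{equation}

Now $\langle s_i^ks_j^k\rangle=2\langle\Psi_{k0},\Psi_{0k}\rangle+2\langle\Psi_{kk},\Psi_{00}\rangle$. The first two terms in \eqref{eq:I} therefore add up to
\begin{align*}
&\|\Psi_{00}\|^2+\sum_{k\in\PL}\big(\|\Psi_{k0}\|^2+\|\Psi_{0k}\|^2+\langle s_i^ks_j^k\rangle\big)\\
&\qquad\ge1+\sum_{k\in\PL}\langle s_i^ks_j^k\rangle-\|Q_i^H\Psi\|^2-\|Q_j^H\Psi\|^2-\|Q_iQ_j\Psi\|^2 .
\end{align*}
By \eqref{eq:Phibd} and \eqref{eq:theta}, the boundary term satisfies
\[
\|(1-\theta)X\|^2\le CR(1+M^3\epsilon^2)+3\|X_1\|^2+3\|X_2\|^2 .
\]
Using also $\|Q_iQ_j\Psi\|\le\epsilon$ and $RM^3\le1/M$, we arrive at
\[
I\ge1+\sum_{k\in\PL}\langle s_i^ks_j^k\rangle-C\Big(\|Q_i^H\Psi\|^2+\|Q_j^H\Psi\|^2+R+\frac{\epsilon^2}M+M^3\epsilon\|Q_iQ_j\Psi\|\Big).
\]
Multiply by $4\pi a_{ij}$ and sum over $i\ne j$. By \eqref{eq:eps} and the Cauchy-Schwarz inequality, the errors add up to at most $C\kappa\langle n_+^H\rangle+C\cE$. Finally, $\sum_{i\ne j}a_{ij}\ge n\cdot\sA n-\kappa$.
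\end{proof}

\subsection{High momenta}

We fix $C_0:=4C_*$ and set $\tau_k:=k^2-C_*\kappa-1$. For $k\in\PH$ we have $k^2\ge\max\{M^2,\pi^2\}$, and hence $\tau_k\ge k^2/2$.

\begin{lemma}\label{lem:high}
\[
\sum_i\sum_{k\in\PH}\tau_k\|\Psi_k^i\|^2+\mathcal Z\ge\sum_{k\in\PL}\frac{\Tr\cB^2}{4k^2}-C\cE .
\]
\end{lemma}

\begin{proof}
The second square is
\[
\tau_k\Big\|\Psi_k^i+\frac1{2\tau_k}\sum_{j\ne i}f_{ij}^k\Big\|^2\ge0 .
\]
It bounds the left side of the lemma from below by $\mathcal D-\mathcal O$, where
\begin{align*}
\mathcal D&:=\sum_{i\ne j}\int\theta(y)\Big(\frac12\int g_{ij}\omega_{ij}-\sum_{k\in\PH}\frac{\widehat g_{ij}(k)^2u_k(y)^2}{4\tau_k}\Big)\|\Phi_{ij}(y)\|^2\,\dd y,\\
\mathcal O&:=\sum_{i,j,l\text{ distinct}}\ \sum_{k\in\PH}\frac{\langle f_{ij}^k,f_{il}^k\rangle}{4\tau_k}.
\end{align*}

\emph{The two-body term.} On $\PH$ we have $\tau_k^{-1}\le(k^2+1)^{-1}+CM|k|^{-4}$. On $\PL$, by \eqref{eq:scat},
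\[
\frac{\widehat g_{ij}(k)^2}{k^2+1}\ge\frac{\cB_{ij}^2}{k^2}-C\bar a^2\big(|k|^{-4}+R^2\big).
\]
Both corrections sum to at most $C\bar a^2$. By \eqref{eq:green}, the coefficient of $\|\Phi_{ij}(y)\|^2$ in $\mathcal D$ is thus at least
\[
w(y):=\theta(y)\Big(\sum_{k\in\PL}\frac{\cB_{ij}^2u_k(y)^2}{4k^2}-\frac{C\bar a^2}{\dist(y)}\Big).
\]
From \eqref{eq:theta} and $RM\le1$ we get
\[
\int w\ge\sum_{k\in\PL}\frac{\cB_{ij}^2}{4k^2}-C\bar a^2|\log R|,\qquad\int|w|\le C\bar a^2M|\log R| .
\]
By \eqref{eq:Phibd}, $\|\Phi_{ij}(y)\|^2$ differs from $1$ by at most $CM^3\epsilon_{ij}$, and \eqref{eq:eps} gives $\sum_{i\ne j}\epsilon_{ij}\le2N^2\sqrt{\cN_1/N}$. Adding the terms with $i=j$ costs at most $CN\bar a^2M\le C\kappa$. Hence
\[
\mathcal D\ge\sum_{k\in\PL}\frac{\Tr\cB^2}{4k^2}-C\cE .
\]

\emph{The three-body term.} We insert \eqref{eq:Phi}. The coefficient $\Phi_{ij}^p$ does not depend on $x_j$, and $\Phi_{il}^q$ does not depend on $x_l$. By Fubini's theorem,
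\begin{equation}\label{eq:swap}
\langle f_{ij}^k,f_{il}^k\rangle=\widehat g_{ij}(k)\widehat g_{il}(k)\sum_{|p|,|q|\le M}\Big\langle\int(u_k\theta u_q)(x_l)\,\Phi_{ij}^p\,\dd x_l,\ \int(u_k\theta u_p)(x_j)\,\Phi_{il}^q\,\dd x_j\Big\rangle .
\end{equation}
For any function $\psi$ and any $|q|\le M$, write, in the variable $x_l$,
\[
\theta u_q\psi=u_qP_l\psi-(1-\theta)u_qP_l\psi+\theta u_qQ_l\psi .
\]
The first term has no component in $\PH$. Therefore
\[
\|Q_l^H\theta u_q\psi\|\le C\big(\sqrt R\,\|\psi\|+\|Q_l\psi\|\big).
\]
We sum \eqref{eq:swap} over $k\in\PH$ by the Cauchy-Schwarz inequality, using $\tau_k\ge M^2/2$. This yields
\[
|\mathcal O|\le\frac{C\bar a^2}{M^2}\sum_{i,j,l\text{ distinct}}Z_{ijl}Z_{ilj},\qquad Z_{ijl}:=\sum_{|p|\le M}\big(\sqrt R\,\|\Phi_{ij}^p\|+\|Q_l\Phi_{ij}^p\|\big).
\]
The second estimate in \eqref{eq:Phibd} does not use the normalization, so it applies both to $\Psi$ and to $Q_l\Psi$. Together with $RM^3\le1$ it gives
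\[
Z_{ijl}^2\le C\big(R+\epsilon_{ij}^2+\|Q_l\Psi\|^2+M^3\|Q_iQ_l\Psi\|^2+M^3\|Q_jQ_l\Psi\|^2\big).
\]
Consequently,
\[
|\mathcal O|\le\frac{C\kappa^2}{M^2}\Big(NR+\cN_1+M^3\frac{\cN_2}N\Big)\le C\cE,
\]
because $\kappa\le M$ and $\cN_2/N\le\sqrt{\cN_1\cN_2/N}$.
\end{proof}

\subsection{Low momenta}

\begin{lemma}\label{lem:low}
\[
\sum_{k\in\PL}\Big(k^2\sum_i\|\Psi_k^i\|^2+\frac12\sum_{i\ne j}\cB_{ij}\langle s_i^ks_j^k\rangle+\frac{\Tr\cB^2}{4k^2}\Big)\ge\sum_{k\in\PL}\Tr h(k^2,\cB)-8\pi\kappa .
\]
\end{lemma}

\begin{proof}
Fix $k$ and drop it from $b_i^k$ and $s_i^k$. The matrix $\Gamma:=\frac12\big(\sqrt{1+2\cB/k^2}-1\big)\ge0$ solves $k^2(\Gamma+\Gamma^2)=\cB/2$. We have
\[
b_i^*s_j+s_jb_i=s_is_j\quad(i\ne j),\qquad b_i^*s_i+s_ib_i=2b_i^*b_i,\qquad s_i^2\le1 .
\]
The third square is therefore
\begin{align*}
0&\le k^2\sum_i\Big\|\Big(b_i+\sum_j\Gamma_{ij}s_j\Big)\Psi\Big\|^2\\
&\le k^2\sum_i(1+2\Gamma_{ii})\|\Psi_k^i\|^2+\frac12\sum_{i\ne j}\cB_{ij}\langle s_is_j\rangle+k^2\Tr\Gamma^2 .
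\end{align*}
Here $\cB^2/(4k^2)-k^2\Gamma^2=h(k^2,\cB)$ and $2k^2\Gamma_{ii}\le\cB_{ii}\le8\pi\bar a$. Sum over $k$ and use $\sum_{i,k}\|\Psi_k^i\|^2\le N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The kinetic energy equals
\[
\sum_i\sum_{k\in\PL}k^2\|\Psi_k^i\|^2+\sum_i\sum_{k\in\PH}\tau_k\|\Psi_k^i\|^2+(C_*\kappa+1)\langle n_+^H\rangle .
\]
Add Lemma \ref{lem:pot}, and apply Lemmas \ref{lem:high} and \ref{lem:low}.
\end{proof}

\section{Condensation estimate in the small box}\label{sec:bec}

We now prove Proposition \ref{prop:bec}. Divide a cube into $m^3$ equal cells. Let $1-Q^{(m)}$ be the projection onto functions that are constant on each cell, and write $Q=Q^{(1)}$. The next lemma is a crude two-partition version of the inequalities in \cite{Ju}.

\begin{lemma}\label{lem:grid}
For every $m\in\mathbb N$ we have $Q\le Cm^3\big(Q^{(m)}+Q^{(m+1)}\big)$.
\end{lemma}

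\begin{proof}
Consider first the interval $[0,1]$. Let $\phi$ and $\phi'$ be the cell averages of $\psi$ for the partitions into $m$ and $m+1$ pieces. The interior division points of the two partitions are distinct. Together they cut $[0,1]$ into $2m$ intervals, each of length at least $1/(m(m+1))$. On these intervals $\phi-\phi'$ takes constant values $d_1,\dots,d_{2m}$.

Every jump of $\phi$ is an equal jump of $\phi-\phi'$. So the oscillation of $\phi$ is at most $2\sum_j|d_j|\le4m^{3/2}\|\phi-\phi'\|$, and
\[
\|Q\psi\|\le\|\psi-\phi\|+4m^{3/2}\|\phi-\phi'\|\le5m^{3/2}\big(\|Q^{(m)}\psi\|+\|Q^{(m+1)}\psi\|\big).
\]
In three dimensions, $1-Q^{(m)}$ is the product of its three commuting one-dimensional versions. Hence $Q^{(m)}$ dominates each of its one-dimensional versions, while $Q$ is dominated by the sum of its three. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bec}]
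\emph{A gap in small cells.} Take $M=1$ in Proposition \ref{prop:main}. Then $\PL$ is empty, $n_+^H=n_+$, and
\[
\cE\le\kappa(1+NR)+2\kappa^2|\log R|+2\kappa\cN_1 .
\]
If $\kappa$ equals a sufficiently small universal constant $\kappa_0$, the last term is absorbed by $\frac12\langle n_+\rangle$. Scaling back to $\bar a=1$, we obtain
\begin{equation}\label{eq:cell}
H_n(s)\ge s^3\Em(n/s^3)+\frac{n_+}{2s^2}-\frac C{s^2}(R+\log s)\qquad\text{for }s\ge4R,\ |n|\le\kappa_0s .
\end{equation}

\emph{The first moment.} We return to the parameters \eqref{eq:par}. Let $m:=\lceil C_LK/\sqrt{\kappa_0}\rceil$, $s:=\ell/m$ and $\varrho:=C_L\rho$. Then $s$ is of order $K^{75}$, we have $R+\log s\le CK$, and $C_L\varrho s^3\le\kappa_0s$. So \eqref{eq:cell} supplies the hypothesis of Lemma \ref{lem:loc}, and for $|n|\le N$ we get
\[
\ell^2H_n(\ell)\ge\ell^5\Em(n/\ell^3)+\frac{m^2}2\sum_iQ_i^{(m)}-CK^6 .
\]
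The same holds with $m+1$ in place of $m$. We average the two inequalities and apply Lemma \ref{lem:grid}. By assumption, the ground state energy $E$ of $H:=H_n(\ell)$ satisfies $\ell^2E\le\ell^5\Em(n/\ell^3)+CK^5$. It follows that
\begin{equation}\label{eq:gap}
n_+\le CK\ell^2(H-E)+CK^7 .
\end{equation}
In the ground state $\Psi$ this gives $\langle n_+\rangle\le CK^7$.

\emph{The second moment.} The operator $n_+$ preserves the form domain of $H$ and commutes with the kinetic energy. Also, $v_{ij}$ commutes with $Q_l$ for $l\ne i,j$. With $\Pi_{ij}:=P_i+P_j$, the eigenvalue equation gives
\begin{align*}
\langle n_+\Psi,(H-E)n_+\Psi\rangle&=\langle n_+\Psi,Hn_+\Psi\rangle-\langle n_+^2\Psi,H\Psi\rangle\\
&=\sum_{i<j}\big(\langle\Pi_{ij}\Psi,v_{ij}\Pi_{ij}\Psi\rangle-\langle\Pi_{ij}^2\Psi,v_{ij}\Psi\rangle\big).
\end{align*}
We have $\Pi_{ij}^2=P_i+P_j+2P_iP_j$, and the norms of $v_{ij}^{1/2}P_i$ and $v_{ij}^{1/2}P_j$ are at most $(C_1\ell^{-3})^{1/2}$. By the Cauchy-Schwarz inequality, the last sum is at most
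\[
C\sum_{i<j}\big(\ell^{-3}+\langle v_{ij}\rangle\big)\le C(N^2\ell^{-3}+E)\le CK^{80}\ell^{-2}.
\]
Testing \eqref{eq:gap} on $n_+\Psi$ thus gives $\langle n_+^3\rangle\le CK^{81}+CK^7\langle n_+^2\rangle$. Hence
\[
\langle n_+^2\rangle^2\le\langle n_+\rangle\langle n_+^3\rangle\le CK^{88}+CK^{14}\langle n_+^2\rangle,
\]
which implies $\langle n_+^2\rangle\le CK^{44}$.
\end{proof}

\appendix

\section{Calculation of the Bogoliubov integral}\label{app:int}

\begin{lemma}\label{lem:int}
The function \eqref{eq:h} has the following properties.
\begin{itemize}
\item[(i)] $|\partial_\lambda h(t,\lambda)|\le C\lambda^2/t^2$ for $\lambda\ge-t/4$.
\item[(ii)] $\displaystyle\int_{\mathbb R^3}h(p^2,\lambda)\frac{\dd p}{(2\pi)^3}=\frac{2\sqrt2}{15\pi^2}\lambda^{5/2}$ for $\lambda\ge0$.
\item[(iii)] $\displaystyle\sum_{k\in\PL}h(k^2,\lambda)\ge\frac{2\sqrt2}{15\pi^2}\lambda^{5/2}-C\Big(\lambda^2+\frac{\lambda^3}M\Big)$ for $\lambda\ge0$ and $M\ge1$.
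\end{itemize}
\end{lemma}

\begin{proof}
With $z=\lambda/t$ we have $2\partial_\lambda h=(1+2z)^{-1/2}-1+z$, which proves (i). By scaling and polar coordinates, (ii) reduces to
\[
\int_0^\infty\Big(p^3\sqrt{p^2+2}-p^4-p^2+\frac12\Big)\dd p=\frac{8\sqrt2}{15}.
\]
This follows from the primitive $\frac15(p^2+2)^{5/2}-\frac23(p^2+2)^{3/2}$ of the first term.

For (iii), put $\Gamma=\frac12(\sqrt{1+2\lambda/t}-1)$, which is non-increasing in $t$. Then $h=\frac\lambda2\big(\Gamma^2+\frac{\Gamma^2}{1+\Gamma}\big)$, so $h$ is non-negative and non-increasing in $t$. Thus $h(k^2,\lambda)$ is at least the mean of $h(p^2,\lambda)$ over $k+[0,\pi]^3$.

The cubes with $k\in\PL$ cover the positive octant, apart from subsets of $[0,\pi]^3$ and of $\{|p|>M\}$. On the first set we use $h\le\lambda^2/(4p^2)$. On the second we use $h\le C\lambda^3|p|^{-4}$, which follows from (i). Now apply (ii).
\end{proof}

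\section{Localization on small boxes}\label{app:loc}

Here $\bar a=1$, and $Q^{(m)}$ is defined as in Section \ref{sec:bec}.

\begin{lemma}\label{lem:loc}
There is a constant $C_L\ge1$, depending only on $C_a$, with the following property. Let $f$ be $\Em$ or $\Em+\EL$. Let $\varrho\le1$, $\varrho s^3\ge1$, $t\ge0$ and $0\le\mathcal R\le\varrho^2s^3$. Suppose that
\[
H_n(s)\ge s^3f(n/s^3)+t\,n_+-\mathcal R\qquad\text{for all }|n|\le C_L\varrho s^3 .
\]
Then, for every $m\in\mathbb N$ and every $n=(ms)^3r$ with $|r|\le\varrho$,
\[
H_n(ms)\ge(ms)^3f(r)+t\sum_iQ_i^{(m)}-m^3\mathcal R .
\]
\end{lemma}

\begin{proof}
Let $\mu:=\nabla f(r)$, so that $|\mu_\alpha|\le C\varrho$. By convexity, the tangent plane $f_r(r'):=f(r)+\mu\cdot(r'-r)$ lies below $f$. In particular $f_r(0)\le0$. We claim that, for \emph{all} $n'\in\mathbb N_0^2$,
\begin{equation}\label{eq:tangent}
H_{n'}(s)\ge s^3f_r(n'/s^3)+t\,n_+-\mathcal R .
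\end{equation}
For $|n'|\le p:=\lfloor C_L\varrho s^3\rfloor$ this follows from the hypothesis.

For $|n'|>p$, split the particles into groups with between $p/2$ and $p$ members, and drop the non-negative interactions between different groups. A group with particle numbers $n''$ has $|n''|\ge C_L\varrho s^3/4$. Therefore, if $C_L$ is large enough,
\[
s^3f(n''/s^3)-\mathcal R\ge\frac{4\pi|n''|^2}{C_as^3}-\varrho^2s^3\ge\Big(\frac{\pi C_L}{C_a}-\frac4{C_L}\Big)\varrho\,|n''|\ge\mu\cdot n'' .
\]
Summing over the groups gives $H_{n'}(s)\ge\mu\cdot n'+t\,n_+$. Since $f_r(0)\le0$, this implies \eqref{eq:tangent}.

Now divide the large cube into $m^3$ cells, and decompose a wave function according to the cell in which each particle lies. Impose Neumann conditions on the cells, drop the interactions between different cells, and apply \eqref{eq:tangent} in each cell. Because $f_r$ is affine, its contributions add up to $(ms)^3f(r)$ for every distribution of the particles. The operators $n_+$ of the cells add up to $\sum_iQ_i^{(m)}$.
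\end{proof}

\end{document}
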